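# Curvature, speed of light and κ-deformation at operator level, and an isotropic κ-de Sitter algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the kinematical basis, the (3+1)-dimensional κ-(A)dS and κ-Newton–Hooke algebras have so far been given only as Poisson algebras. They are anisotropic, and their structure constants are complex for $\Lambda>0$. We construct the operator algebras in closed form, in every space dimension $d\geq3$, as a single Hopf algebra that also contains the flat, Galilean and Carrollian models. We then prove that, at finite speed of light, every curved Lie bialgebra close to κ-Poincaré is anisotropic, and that none is real when $\Lambda>0$. Both obstructions disappear if coassociativity is relaxed. We construct an isotropic quasi-Hopf algebra, real for either sign of $\Lambda$, whose coassociator involves only rotations and starts at order $\Lambda/\kappa^2$.

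**Keywords:** quantum groups, κ-Poincaré, (Anti-)de Sitter, Newton–Hooke, Carroll symmetries, quasi-Hopf algebras.

## 1 Introduction

The κ-Poincaré algebra [2,3] is a standard model of relativistic symmetry with an invariant energy scale κ. Its astrophysical applications require a cosmological constant $\Lambda$, and its non-relativistic and ultra-relativistic regimes require control of the speed of light $c$.

Ballesteros, Gubitosi and Mercati [1] organized the resulting algebras into a single picture. Its central feature is a deformation of rotations governed by $\sqrt{-\Lambda}/\kappa$, which survives the Galilean limit and disappears in the Carrollian one. This picture rests on [6,7,8] and leaves three questions open.

* The kinematical κ-(A)dS algebra was found by computer algebra as a Poisson–Hopf algebra [6]. The operator ordering was left open there, and was not supplied for its Newton–Hooke limit [8].
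* The uniqueness of the underlying $r$-matrix, up to a twist, was obtained in (3+1) dimensions assuming a primitive energy generator [7]. The analysis of isotropic deformations in [9] also stops at (3+1) dimensions.
* For $\Lambda>0$, the sign relevant to cosmology, that $r$-matrix is not real.

Later work has treated (2+1) dimensions [10] and flat spaces of worldlines [11], but to our knowledge it does not settle these questions. Theorem 1 below solves the ordering problem for all $d\ge3$ and all kinematics at once. Theorem 2 shows that neither anisotropy nor the failure of reality can be cured by another choice of $r$-matrix. Theorem 3 cures both in a quasi-Hopf algebra.

We build on several known ideas. The contraction of $U_q(\mathfrak{so}(3,2))$ and its real forms go back to [2,4], and flat κ-Poincaré in any dimension to [5]. For invertible parameters, our algebra is an instance of Majid's double-bosonisation [12]. The new point is a closed kinematical presentation that remains valid at every contraction. Abstract quantizations exist by [13], without such formulas. Theorem 2 uses the Belavin–Drinfeld theorem [14], whose real forms were studied in [15]. Theorem 3 uses Drinfeld's twist [16,17] for the rotation subalgebra alone. It differs from the quasi-Hopf structure on flat κ-Poincaré in [19], which comes from twisting the whole algebra.

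Section 2 fixes notation. Section 3 constructs the Hopf algebra and discusses its limits. Section 4 contains the obstructions and the isotropic model, and Section 5 concludes. All quantum algebras are formal power series in $z=1/\kappa$, with completed tensor products and closed ideals.

## 2 Kinematical algebras and quantum rotations

### 2.1 The classical family

Let $d\geq3$ and $\eta^2=-\Lambda$. We use Hermitian generators. The rotations $J_{ab}$ span $\mathfrak{so}(d)$, commute with $P_0$, and act on $X=P,K$ by $[J_{ab},X_c]=i(\delta_{ac}X_b-\delta_{bc}X_a)$. The remaining brackets of the Lie algebra $\mathfrak g$ are

$$
\begin{gathered}
{}[K_a,P_0]=i\nu^2P_a,\qquad [P_0,P_a]=i\eta^2K_a,\qquad [K_a,P_b]=i\gamma\delta_{ab}P_0,\\
[K_a,K_b]=-i\gamma\nu^2J_{ab},\qquad [P_a,P_b]=-i\gamma\eta^2J_{ab}.
\end{gathered}\tag{1}
$$

The (A)dS algebra has $\nu=\gamma=1$. The Galilean rescaling of [1] gives $(\nu,\gamma)=(1,c^{-2})$, and the Carrollian one gives $(\nu,\gamma)=(c,1)$. Thus (1) contains all the kinematics of [20], and each contraction sets a parameter to zero. We work over $\Bbbk=\mathbb C[\eta,\nu,\gamma]$.

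### 2.2 The rotation sector

Let $H=U_h(\mathfrak{so}(d))$ with its compact $*$-structure, and put $q=e^h$. Its universal $R$-matrix satisfies

$$
\mathcal R^*=\mathcal R_{21},\qquad \mathcal R_{21}\mathcal R=1+2ht+O(h^2),\qquad t=\sum_{a<b}J_{ab}\otimes J_{ab}.
$$

Let $V$ be the unitary vector representation. Tensor legs $1,2,\dots$ are copies of $V$, and leg $0$ is the algebra. For $x\in H$, the symbol $x_{[ij\dots]}$ is the iterated coproduct with its successive factors in legs $i,j,\dots$. The flip is $\tau$, and $\dagger$ combines transposition with $*$.

We use three standard facts [21].

1. The matrix $B=\mathcal R_{12}\tau$ is Hermitian, obeys the braid relation and commutes with $x_{[21]}$. It decomposes as
$$B=q\,\Pi_S-q^{-1}\Pi_A+q^{1-d}\,\Pi_0.\tag{2}$$
The projectors deform those onto symmetric traceless, antisymmetric and pure-trace tensors. Their ranges are self-dual and share no irreducible constituent.

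2. There is a row vector $g$ on $V\otimes V$, with $g_{ab}=\delta_{ab}+O(h)$, such that $g\,x_{[21]}=\epsilon(x)g$ and $g\Pi_0=g$. It is fixed up to a phase by requiring that $g^\dagger$ have components $(g^{-1})_{ab}$. Then
$$gg^\dagger=1+\frac{\sinh((d-1)h)}{\sinh h}.\tag{3}$$

3. Quantum Euclidean space, generated by a row vector $\mathbf X$ with $\mathbf X_1\mathbf X_2\Pi_A=0$, has the ordered monomials as a basis.

The matrices $L_1^+=\mathcal R_{01}$ and $L_1^-=\mathcal R_{10}^{-1}$ have entries in $H$. Quasitriangularity gives

$$
\begin{gathered}
\Delta L^\pm=L^\pm\dot\otimes L^\pm,\qquad L_1^\pm x_{[01]}=x_{[10]}L_1^\pm,\qquad (L^\pm)^\dagger=(L^\mp)^{-1},\\
BL_1^\pm L_2^\pm=L_1^\pm L_2^\pm B,\qquad BL_1^+L_2^-=L_1^-L_2^+B,\\
gL_1^\pm L_2^\pm=g,\qquad L_1^\pm L_2^\pm g^\dagger=g^\dagger,
\end{gathered}\tag{4}
$$

where $\dot\otimes$ includes matrix multiplication. With $s=(d-2)/2$, define

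$$
C=\frac{L^++L^-}{2},\qquad D=\frac{L^+-L^-}{2h},\qquad M=\frac{q^s}{h}\,g\,(L_1^-L_2^+-1).\tag{5}
$$

These are regular at $h=0$, where $C=1$, $D_{ba}=iJ_{ab}$ and $M_{ab}=-2iJ_{ab}$. The last value follows from $M=-2q^sgD_1L_2^+$.

## 3 Interplay of the three parameters at operator level

### 3.1 The quantum algebra

Extend the scalars of $H$ to $\Bbbk[[z]]$ through $h=\eta\nu z$. Regard $\mathbf P$ and $\mathbf K$ as row vectors, so that $(\mathbf K_1\mathbf P_2)_{ab}=K_aP_b$, and set

$$
E=e^{-zP_0},\qquad Q=\nu^2\mathbf P_1\mathbf P_2+\eta^2\mathbf K_1\mathbf K_2,\qquad W=\eta\nu M+q^sg\,\frac{1-E^2}{z}.
$$

Let $\mathcal U$ be generated by $H$, $P_0$, $\mathbf P$ and $\mathbf K$, with the following relations for $x\in H$:

$$
\begin{gathered}
x\mathbf P_1=\mathbf P_1x_{[01]},\qquad x\mathbf K_1=\mathbf K_1x_{[01]},\qquad [x,P_0]=0,\\
[\mathbf K,P_0]=i\nu^2\mathbf P,\qquad [P_0,\mathbf P]=i\eta^2\mathbf K,
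\end{gathered}\tag{6}
$$

$$
\begin{gathered}
\mathbf P_1\mathbf P_2\Pi_A=\tfrac14\gamma\eta^2M\Pi_A,\qquad \mathbf K_1\mathbf K_2\Pi_A=\tfrac14\gamma\nu^2M\Pi_A,\\
(\mathbf K_1\mathbf P_2+\mathbf P_1\mathbf K_2)\Pi_A=0,
\end{gathered}\tag{7}
$$

$$
\begin{aligned}
(\mathbf K_1\mathbf P_2-\mathbf P_1\mathbf K_2)\Pi_S&=i\Big[\frac{\gamma W}{1+q^{-2}}-z\,\frac{\tanh h}{h}\,Q\Big]\Pi_S,\\
(\mathbf K_1\mathbf P_2-\mathbf P_1\mathbf K_2)\Pi_0&=i\Big[\frac{\gamma W}{1+q^{2s}}+z\,\frac{\tanh (sh)}{h}\,Q\Big]\Pi_0.
\end{aligned}\tag{8}
$$

**Theorem 1.** *The ordered monomials in $P_a,K_a,P_0,J_{ab}$ form a topological basis of $\mathcal U$ over $\Bbbk[[z]]$, and $\mathcal U/z\mathcal U=U(\mathfrak g)$. Moreover, $\mathcal U$ is a Hopf algebra in which $H$ is a Hopf subalgebra, $P_0$ is primitive, and*

$$
\begin{aligned}
\Delta\mathbf P&=\mathbf P\dot\otimes C+E\otimes\mathbf P+iz\eta^2\,\mathbf K\dot\otimes D,\\
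\Delta\mathbf K&=\mathbf K\dot\otimes C+E\otimes\mathbf K-iz\nu^2\,\mathbf P\dot\otimes D.
\end{aligned}\tag{9}
$$

*For real $\eta,\nu,\gamma,z$ it is a Hopf $*$-algebra, with $P_0^*=P_0$ and $X_a^*=(g^{-1})_{ab}X_b$ for $X=P,K$.*

Each order in $z$ is polynomial in $\eta,\nu,\gamma$. The theorem therefore holds at all values of these parameters, including zero.

### 3.2 Derivation

**Step 1: ladder generators.** Let $\mathcal U'$ be defined by the same relations with $\eta$ and $\nu$ inverted. Put $\mathbf A^\pm=\nu\mathbf P\pm i\eta\mathbf K$. Then (6) becomes $x\mathbf A_1^\pm=\mathbf A_1^\pm x_{[01]}$ and $[P_0,\mathbf A^\pm]=\pm\eta\nu\mathbf A^\pm$. In particular, with $\mathbf A$ denoting either ladder vector,

$$
E\mathbf A^\pm=q^{\mp1}\mathbf A^\pm E,\qquad L_1^\pm\mathbf A_2=\mathbf A_2L_1^\pm\,\tau B^{\pm1}.\tag{10}
$$

We claim that (7) and (8) are equivalent to

$$
\mathbf A_1^\pm\mathbf A_2^\pm\Pi_A=0,\tag{11}
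$$

$$
\mathbf A_1^\mp\mathbf A_2^\pm-q^{\mp1}\mathbf A_1^\pm\mathbf A_2^\mp B^{\mp1}=\pm\frac{\gamma\eta\nu}{z}\,q^{\pm s}\,g\,(L_1^\mp L_2^\pm-E^2).\tag{12}
$$

The lower version of (12) is the upper one multiplied on the right by $-qB$, by (2) and (4). We write the upper version as $Z=N$, so that $N=\gamma\eta\nu W$.

To prove the claim, expand

$$
\begin{aligned}
\mathbf A_1^\pm\mathbf A_2^\pm&=\nu^2\mathbf P_1\mathbf P_2-\eta^2\mathbf K_1\mathbf K_2\pm i\eta\nu(\mathbf K_1\mathbf P_2+\mathbf P_1\mathbf K_2),\\
\mathbf A_1^\mp\mathbf A_2^\pm&=Q\mp i\eta\nu(\mathbf K_1\mathbf P_2-\mathbf P_1\mathbf K_2).
\end{aligned}
$$

On $\Pi_S,\Pi_0,\Pi_A$ the matrix $q^{-1}B^{-1}$ has eigenvalues $\mu=q^{-2},q^{2s},-1$. On each eigenspace, $Z=N$ reads

$$
(1-\mu)Q-i\eta\nu(1+\mu)(\mathbf K_1\mathbf P_2-\mathbf P_1\mathbf K_2)=\gamma\eta\nu W.
$$

The first two eigenvalues give (8). The third gives $2Q\Pi_A=\gamma\eta^2\nu^2M\Pi_A$, which together with (11) is (7).

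**Step 2: the coproduct.** Formula (9) becomes

$$
\Delta\mathbf A^\pm=\mathbf A^\pm\dot\otimes L^\pm+E\otimes\mathbf A^\pm .
$$

By the first line of (4), this is coassociative and respects (6). The counit vanishes on $\mathbf A^\pm$ and $P_0$. For signs $\alpha,\beta$, put $Y^{\alpha\beta}=(\mathbf A_1^\alpha E\otimes\mathbf A_2^\beta L_1^\alpha)\tau$. Then (10) gives

$$
\Delta(\mathbf A_1^\alpha\mathbf A_2^\beta)=\mathbf A_1^\alpha\mathbf A_2^\beta\,\dot\otimes\,L_1^\alpha L_2^\beta+E^2\otimes\mathbf A_1^\alpha\mathbf A_2^\beta+Y^{\alpha\beta}B^\alpha+q^{-\beta}Y^{\beta\alpha}.
$$

Since $(B^\alpha+q^{-\alpha})\Pi_A=0$ and $\Pi_A$ commutes with $L_1^\alpha L_2^\alpha$, relation (11) is preserved. In $\Delta Z$ the four $Y$-terms cancel in pairs, and (4) leaves

$$
\Delta Z=Z\,\dot\otimes\,L_1^-L_2^++E^2\otimes Z.
$$

The same formula holds for $N$, directly from its definition. Hence (12) is preserved.

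**Step 3: $\mathcal U'$ has no $z$-torsion.** Let $H'=H[P_0]$, and let $\mathcal T^\pm$ be the free algebra on $\mathbf A^\pm$. First omit (11). The other relations are rules that move $H'$ to the right and $\mathbf A^+$ to the left. Their only overlaps are $xy\mathbf A^\pm$ and $x\mathbf A^-\mathbf A^+$, with $x,y\in H'$.

The first overlap is consistent because the coproduct is multiplicative. The second is consistent because $P_0$ commutes with $N$, because $B$ commutes with $x_{[021]}$, and because

$$
gL_1^-L_2^+x_{[021]}=g\,x_{[210]}L_1^-L_2^+=x\,gL_1^-L_2^+
$$

gives $Nx_{[021]}=xN$. By the diamond lemma [22], applied modulo each power of $z$, the resulting algebra is $\mathcal T^+\otimes\mathcal T^-\otimes H'$.

Now impose (11). We need the identities

$$
\begin{aligned}
g_{12}L_1^-L_2^+\mathbf A_3^+&=\mathbf A_1^+g_{23}L_2^-L_3^+B_{12}^{-1}B_{23},\\
g_{12}\mathbf A_3^+&=\mathbf A_1^+g_{23}B_{12}^{-1}B_{23}^{-1}.
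\end{aligned}
$$

For the first, write $B_{12}^{-1}B_{23}=\mathcal R_{21}^{-1}\mathcal R_{13}\tau_{12}\tau_{23}$. The flips relabel legs $(1,2,3)$ as $(3,1,2)$, so by (10) both sides equal $\mathbf A_3^+g_{12}L_1^-L_2^+\mathcal R_{13}^{-1}\mathcal R_{32}$. The second follows in the same way from $g_{23}\mathcal R_{21}^{-1}\mathcal R_{31}^{-1}=g_{23}$.

Write $\Pi=\Pi_A$. Since $B\Pi=-q^{-1}\Pi$, these identities and (10) give

$$
N_{12}\mathbf A_3^+\Pi_{23}=-q^{-1}\mathbf A_1^+N_{23}B_{12}^{-1}\Pi_{23}.
$$

Applying $Z=N$ twice gives

$$
\mathbf A_1^-\mathbf A_2^+\mathbf A_3^+=q^{-2}\mathbf A_1^+\mathbf A_2^+\mathbf A_3^-B_{23}^{-1}B_{12}^{-1}+q^{-1}\mathbf A_1^+N_{23}B_{12}^{-1}+N_{12}\mathbf A_3^+ .
$$

After multiplication by $\Pi_{23}$ the last two terms cancel, and the braid relation yields

$$
\mathbf A_1^-\,(\mathbf A_2^+\mathbf A_3^+\Pi_{23})=q^{-2}(\mathbf A_1^+\mathbf A_2^+\Pi_{12})\,\mathbf A_3^-B_{23}^{-1}B_{12}^{-1}.\tag{13}
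$$

Replacing $\mathcal R$ by $\mathcal R_{21}^{-1}$ and $q$ by $q^{-1}$, and using the lower version of (12), gives the analogous identity with $\mathbf A^+\leftrightarrow\mathbf A^-$.

Let $I^\pm\subset\mathcal T^\pm$ be the ideals generated by (11). They satisfy $H'I^\pm\subset I^\pm H'$. By (13) and its analogue,

$$
I^+\otimes\mathcal T^-\otimes H'+\mathcal T^+\otimes I^-\otimes H'
$$

is a two-sided ideal. Therefore $\mathcal U'=(\mathcal T^+/I^+)\otimes(\mathcal T^-/I^-)\otimes H'$, which is topologically free by fact 3.

**Step 4: the involution.** The proposed map is $(\mathbf A_1^\pm)^\dagger=\mathbf A_2^\mp g_{12}^\dagger$. It is involutive by the normalization of $g$. It exchanges the two relations $[P_0,\mathbf A^\pm]=\pm\eta\nu\mathbf A^\pm$, and it respects the rest of (6) because

$$
x_{[01]}\mathbf A_2g^\dagger=\mathbf A_2x_{[021]}g^\dagger=\mathbf A_2g^\dagger x.
$$

It commutes with $\Delta$ because (4) implies

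$$
(L_1^\pm)^\dagger g^\dagger=L_2^\mp g^\dagger .\tag{14}
$$

For a row vector $X$ on $V\otimes V$, define the column $X^\sharp=X_{34}\,g_{23}^\dagger g_{14}^\dagger$. Then $(\mathbf A_1^\alpha\mathbf A_2^\beta)^\dagger=(\mathbf A_1^{-\beta}\mathbf A_2^{-\alpha})^\sharp$. The vector $g_{23}^\dagger g_{14}^\dagger$ is invariant, so fact 1 and Schur's lemma give $(X\Pi_j)^\sharp=\Pi_jX^\sharp$ for each projector. Hence the two relations (11) are exchanged, and $Z^\dagger=Z^\sharp$. Finally, $g^\sharp=g^\dagger$, and (14) gives

$$
(gL_1^-L_2^+)^\sharp=(L_2^+)^\dagger(L_1^-)^\dagger g^\dagger=(gL_1^-L_2^+)^\dagger .
$$

Thus $N^\dagger=N^\sharp$, and (12) is preserved.

**Step 5: removing the inverses.** Modulo $z$ the projectors are classical, $M_{ab}=-2iJ_{ab}$, and the symmetric part of $W_{ab}$ is $2\delta_{ab}P_0$. So (6)–(8) reduce to (1), and the ordered monomials define a surjection $U(\mathfrak g)[[z]]\to\mathcal U$.

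Compose it with $\mathcal U\to\mathcal U'$. Modulo $z$, the composite is the inclusion of $U(\mathfrak g)$ in its localization. Since $\mathcal U'$ has no $z$-torsion, the composite is injective. This proves the basis statement, and it embeds $\mathcal U^{\otimes n}$ in $\mathcal U'^{\otimes n}$.

The formulas for $\Delta$ and $*$ contain no inverse of $\eta$ or $\nu$, so these maps restrict to $\mathcal U$. The antipode exists because the identity map is convolution-invertible modulo $z$. ∎

### 3.3 Flat, Carrollian and Galilean limits

If $\eta\nu=0$, then $h=0$ and rotations are undeformed. The only deformed commutator is

$$
[K_a,P_b]=i\delta_{ab}\Big(\gamma\,\frac{1-e^{-2zP_0}}{2z}+\frac z2\,Q_{cc}\Big)-izQ_{ab},
$$

and the coproduct is

$$
\begin{aligned}
\Delta P_a&=P_a\otimes1+E\otimes P_a-z\eta^2K_b\otimes J_{ab},\\
\Delta K_a&=K_a\otimes1+E\otimes K_a+z\nu^2P_b\otimes J_{ab}.
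\end{aligned}
$$

For $(\eta,\nu)=(0,1)$ these are κ-Poincaré in the bicrossproduct basis ($\gamma=1$) and κ-Galilei ($\gamma=0$). For $(\nu,\gamma)=(0,1)$ they are the curved κ-Carroll algebras. The return of isotropy in the Carrollian limit is thus explained by $h=\eta\nu z$.

The parameter $\gamma$ does not enter $h$. For $(\nu,\gamma)=(1,0)$ rotations therefore stay deformed, while (7) and (8) become homogeneous quadratic relations. This is the operator κ-Newton–Hooke algebra.

### 3.4 The model in (3+1) dimensions

Let $J_{ab}=\epsilon_{abc}J_c$, $J_\pm=J_1\pm iJ_2$ and $p=e^{h/2}$. In $H$, the generator $J_3$ is primitive and

$$
[J_3,J_\pm]=\pm J_\pm,\qquad [J_+,J_-]=\frac{\sinh (hJ_3)}{\sinh(h/2)},\qquad \Delta J_\pm=J_\pm\otimes p^{J_3}+p^{-J_3}\otimes J_\pm .
$$

Put $w=(p+p^{-1})^{1/2}$, $k=e^{hJ_3}$ and $\xi=(1-q^{-1})\,w\,p^{J_3}J_+$. In the basis $(e_+,e_3,e_-)$, with $e_\pm=\mp(e_1\pm ie_2)/\sqrt2$,

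$$
L^+=\begin{pmatrix}k&0&0\\ \xi&1&0\\ qw^{-2}k^{-1}\xi^2&pk^{-1}\xi&k^{-1}\end{pmatrix},\qquad
L^-=\begin{pmatrix}k^{-1}&-k^{-1}\xi^*&w^{-2}k^{-1}\xi^{*2}\\0&1&-p\xi^*\\0&0&k\end{pmatrix}.
$$

The nonzero components of $g$ are $g_{+-}=-p^{-1}$, $g_{33}=1$ and $g_{-+}=-p$. The range of $\Pi_0$ is spanned by $g^\dagger$. With tensor signs omitted, the range of $\Pi_A$ is spanned by

$$
p^{-1}e_+e_3-p\,e_3e_+,\qquad e_+e_--e_-e_+-(p-p^{-1})e_3e_3,\qquad p^{-1}e_3e_--p\,e_-e_3 .
$$

The range of $\Pi_S$ is the orthogonal complement of these four vectors. These data make (6)–(9) fully explicit. For example, the momenta obey

$$
p^{-1}P_+P_3-pP_3P_+=-\frac{\gamma\eta^2p}{4h}\Big(p\,\xi+p^{-1}k^{-2}\xi+w^{-2}k^{-2}\xi^*\xi^2\Big),
$$

its adjoint, and

$$
\begin{aligned}
{}[P_+,P_-]=(p-p^{-1})P_3^2+\frac{\gamma\eta^2p}{4h}\Big(&pk^2-p^{-1}k^{-2}+p\,\xi^*\xi+p^{-3}w^{-4}k^{-2}\xi^{*2}\xi^2\\
&-(p-p^{-1})(1+q^{-1}k^{-2}\xi^*\xi)\Big).
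\end{aligned}
$$

Two comparisons identify the model. First,

$$
C_{ba}=\delta_{ab}+h(\delta_{a3}J_b-\delta_{b3}J_a)+O(h^2),
$$

so for $\nu=\gamma=1$ the first order of the coproduct is the cocommutator of $r=z(K_a\wedge P_a+\eta J_1\wedge J_2)$ used in [1].

Second, in the semiclassical limit $\xi$ becomes $\sqrt2\,h(J_1+iJ_2)$ in the coordinates of [6], and the last line above, a pure ordering correction, drops out. With $J_\perp^2=J_1^2+J_2^2$ one obtains

$$
\{P_1,P_2\}=-\eta^2\,\frac{\sinh (2hJ_3)}{2h}-\frac h2\big(2P_3^2+\eta^2J_\perp^2\big)-\frac{\eta^2h^3}{4}e^{-2hJ_3}J_\perp^4 ,
$$

which is the bracket computed in [6].

## 4 Interplay between curvature, isotropy and coassociativity

### 4.1 Two obstructions

For $\nu=1$, Theorem 1 gives a real model only when $\Lambda\le0$, and an isotropic one only when $\Lambda=0$. We now show that at finite $c$ neither restriction depends on our construction.

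In this subsection $\nu=\gamma=1$ and $z\ne0$ is a real number. Let $\mathfrak g_\Lambda$ be the real Lie algebra obtained by dropping the factors $i$ in (1). Let $\delta_\kappa$ be the κ-Poincaré cocommutator, generated by $r_0=z\,K_a\wedge P_a$.

**Theorem 2.** *For each $d\geq3$ there is $\varepsilon>0$ with the following property. Let $0<|\Lambda|<\varepsilon$, and let $\delta$ be a complex Lie bialgebra structure on $\mathfrak g_\Lambda$ whose structure constants are within $\varepsilon$ of those of $\delta_\kappa$. Then:*

*(a) $\ker\delta$ lies in a Cartan subalgebra, so $\delta$ cannot vanish on $\mathfrak{so}(d)$;*

*(b) if $\Lambda>0$, then $\delta$ is not real.*

A Hopf $*$-algebra deformation of $U(\mathfrak g_\Lambda)$ has a real cocommutator. Hence (b) excludes every family of de Sitter Hopf $*$-algebras whose cocommutators tend to $\delta_\kappa$.

**Proof.** By Whitehead's lemma, $\delta=\partial_\Lambda r$ for some bivector $r$, where $\partial_\Lambda$ is the coboundary map. For $d\ge3$ the Poincaré algebra has no nonzero Lorentz-invariant bivector, so $\partial_0$ is injective. The maps $\partial_\Lambda$ are therefore uniformly bounded below near $\Lambda=0$. It follows that $r$ is unique and tends to $r_0$ as $\varepsilon\to0$.

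Consider the Casimir tensor

$$
\Omega=P_0\otimes P_0-P_a\otimes P_a+\Lambda\Big(K_a\otimes K_a-\sum_{a<b}J_{ab}\otimes J_{ab}\Big).
$$

The invariant trivectors of the simple algebra $\mathfrak{so}(d+2,\mathbb C)$ form a line. The co-Jacobi identity thus gives

$$
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=\zeta^2[\Omega_{12},\Omega_{23}]
$$

for some $\zeta\in\mathbb C$. Equivalently, $r+\zeta\Omega$ solves the classical Yang–Baxter equation.

The coefficient of $P_0\otimes P_1\otimes K_1$ on the right is $-\zeta^2\Lambda$. On the left it is continuous in $(r,\Lambda)$ and equals $-z^2$ at $(r_0,0)$. So $\zeta^2\Lambda$ is close to $z^2>0$. In particular $\zeta\neq0$, and $\zeta$ is real if $\delta$ is real and $\Lambda>0$.

Use $\Omega$ to regard $r/\zeta$ as an operator $T$ on the complexified algebra. By the Belavin–Drinfeld normal form [14], there is a triangular decomposition $\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ whose summands are preserved by $T$, with $T\mp1$ nilpotent on $\mathfrak n_\pm$. The generalized $\pm1$-eigenspace lies between $\mathfrak n_\pm$ and $\mathfrak h\oplus\mathfrak n_\pm$, so its ad-nilpotent elements are exactly $\mathfrak n_\pm$. Every linear or antilinear automorphism commuting with $T$ therefore preserves both $\mathfrak n_+$ and $\mathfrak n_-$.

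If $\delta(x)=0$, the automorphisms generated by $\operatorname{ad}x$ commute with $T$. Then $x$ normalizes $\mathfrak n_+$ and $\mathfrak n_-$, so $x\in\mathfrak h$. This proves (a).

If $\delta$ is real and $\Lambda>0$, complex conjugation commutes with $T$. Then $\mathfrak n_+$ is the complexification of a subalgebra of $\mathfrak{so}(d+1,1)$ consisting of nilpotent elements. Any such subalgebra is conjugate into the nilpotent Iwasawa factor, which has dimension $d$. But $\dim\mathfrak n_+=\lfloor(d+1)^2/4\rfloor>d$ for $d\geq3$. This proves (b). ∎

The last inequality fails for $d\le2$, in agreement with the existence of real κ-de Sitter algebras in (1+1) and (2+1) dimensions.

### 4.2 An isotropic model for both signs of $\Lambda$

In a quasi-Hopf algebra, the two iterated coproducts are conjugate by a coassociator $\Phi$ satisfying the pentagon identity [16]. Choose an even Drinfeld associator $\varphi$ with rational coefficients, whose existence is proved in [17]. Put

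$$
\Phi=\varphi(2ht_{12},2ht_{23})=1+\frac{h^2}{6}[t_{12},t_{23}]+O(h^4).\tag{15}
$$

This is a series in $h^2=-\Lambda\nu^2z^2$. It is unitary, because $\log\varphi$ is a real Lie series of even degrees, and such a series in Hermitian elements is anti-Hermitian. For $d=3$ and $\nu=1$,

$$
\Phi=1+\frac{i\Lambda}{6\kappa^2}\,\epsilon_{abc}\,J_a\otimes J_b\otimes J_c+O(\Lambda^2/\kappa^4).
$$

**Theorem 3.** *There is a quasi-Hopf deformation $\mathcal U^{\rm iso}$ of $U(\mathfrak g)$ over $\mathbb C[\Lambda,\nu,\gamma][[z]]$, with coassociator (15) and a basis of ordered monomials, such that:*

*(a) $J_{ab}$ and $P_0$ are primitive and have undeformed commutators with all generators;*

*(b) for real $\nu,\gamma,z$ and real $\Lambda$ of either sign, it has an involution deforming the classical one, for which the coproduct is a $*$-homomorphism and $\Phi$ is unitary;*

*(c) after setting $\Lambda=-\eta^2$, it is the twist of $\mathcal U$ by an element of $H\otimes H$, unitary for real $h$. For $\Lambda\nu^2=0$ it reduces to the Hopf algebras of Section 3.3.*

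**Proof. Step 1: a unitary twist.** Let $\Delta_0$ be the undeformed coproduct of $U(\mathfrak{so}(d))$. By [16,17] there are an algebra isomorphism $\pi:H\to U(\mathfrak{so}(d))[[h]]$, equal to the identity modulo $h$, and a counital $F=1+O(h)$ such that

$$
\begin{gathered}
F\Delta(\cdot)F^{-1}=\Delta_0,\qquad F_{21}\mathcal RF^{-1}=e^{ht},\\
\mathbb F:=(\mathrm{id}\otimes\Delta_0)(F)\,F_{23}=\Phi\,(\Delta_0\otimes\mathrm{id})(F)\,F_{12}.
\end{gathered}\tag{16}
$$

We may take $\pi$ to preserve $*$ and $F$ to be unitary. This is known for the Knizhnik–Zamolodchikov associator [18], and we give the usual polar decomposition argument for (15).

By Whitehead's lemma, $*\circ\pi\circ*=\mathrm{Ad}(v)\circ\pi$ for some $v=1+O(h)$. The element $(v^*)^{-1}v$ is central and unitary. Dividing $v$ by its square root makes $v$ Hermitian, and then $\mathrm{Ad}(v^{1/2})\circ\pi$ preserves $*$. Equations (16) persist with $F$ replaced by $\Delta_0(v^{1/2})F(v^{-1/2}\otimes v^{-1/2})$.

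Now $(F^*)^{-1}$ also satisfies (16). So $G=FF^*$ is invariant and symmetric, and twisting by it fixes $\Phi$. Its lowest nontrivial term is a symmetric invariant coalgebra 2-cocycle, hence the coboundary of a central element [16]. By induction, $G=(y\otimes y)\Delta_0(y)^{-1}$ with $y$ central. Since $G=G^*$, the root $G^{1/2}$ has the same form, with $(yy^*)^{1/4}$ in place of $y$. Such a factor does not affect (16), so we may replace $F$ by the unitary element $G^{-1/2}F$.

We identify $V$ unitarily with the undeformed vector representation. Invariance gives $g=u\,g_0F_{21}$, where $(g_0)_{ab}=\delta_{ab}$ and $u$ is a scalar. Choose the phase of $g$ so that $u=(gg^\dagger/d)^{1/2}$. By (3), $u$ is even in $h$.

**Step 2: the twisted presentation.** With $\Delta_F=F\Delta(\cdot)F^{-1}$, the algebra $\mathcal U$ is a quasi-Hopf algebra with coassociator $\Phi$, and $\Delta_F$ is a $*$-homomorphism. For $\mathbf X,\mathbf Y$ among $\mathbf P,\mathbf K,\mathbf A^\pm$, define

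$$
\tilde{\mathbf X}_1=\mathbf X_1F_{01}^{-1},\qquad \tilde{\mathbf X}\star\tilde{\mathbf Y}=\tilde{\mathbf X}_1\tilde{\mathbf Y}_2\,\Phi_{021}^{-1}.
$$

Then (6) becomes $x\tilde{\mathbf X}_1=\tilde{\mathbf X}_1\Delta_0(x)_{01}$, and the commutators with $P_0$ are unchanged. This gives (a). From (16) we also obtain

$$
\begin{gathered}
\mathbf X_1\mathbf Y_2=(\tilde{\mathbf X}\star\tilde{\mathbf Y})\,\mathbb F_{021},\qquad \mathbb F_{021}B\,\mathbb F_{021}^{-1}=e^{ht_{12}}\tau,\\
F_{10}L_1^\pm=e^{\pm ht_{01}}F_{01},\qquad g=u\,g_0\mathbb F_{021}=u\,g_0\Phi_{210}^{-1}\mathbb F_{210}.
\end{gathered}
$$

The third identity implies

$$
\mathbb F_{210}L_1^\mp=e^{\mp ht_{01}}\mathbb F_{201},\qquad (\Phi^{-1}\mathbb F)_{201}L_2^\pm=e^{\pm ht_{02}}(\Phi^{-1}\mathbb F)_{021}.
$$

Hence $gL_1^\mp L_2^\pm=u\,g_0\,\Xi^\pm\,\mathbb F_{021}$, where

$$
\Xi^\pm=\Phi_{210}^{-1}\,e^{\mp ht_{01}}\,\Phi_{201}\,e^{\pm ht_{02}}\,\Phi_{021}^{-1}.
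$$

Multiplying (11) and (12) on the right by $\mathbb F_{021}^{-1}$ gives the equivalent relations

$$
\begin{gathered}
(\tilde{\mathbf A}^\pm\star\tilde{\mathbf A}^\pm)(1-\tau)=0,\\
\tilde{\mathbf A}^\mp\star\tilde{\mathbf A}^\pm-(\tilde{\mathbf A}^\pm\star\tilde{\mathbf A}^\mp)\,e^{\mp h(1+t_{12})}\tau=\pm\frac{\gamma\eta\nu}{z}\,e^{\pm sh}\,u\,g_0\,(\Xi^\pm-E^2).
\end{gathered}\tag{17}
$$

For the coproduct, call the two algebra legs $0$ and $0'$. Then

$$
\Delta_F\tilde{\mathbf A}_1=F_{00'}\,(\Delta\mathbf A_1)\,\mathbb F_{00'1}^{-1}\Phi_{00'1}.
$$

Moving $F_{00'}$ through the two terms of $\Delta\mathbf A_1$ uses

$$
F_{00'}(\mathbf A_1\otimes1)=(\tilde{\mathbf A}_1\otimes1)(\Phi^{-1}\mathbb F)_{010'},\qquad F_{00'}(E\otimes\mathbf A_1)=(E\otimes\tilde{\mathbf A}_1)\,\mathbb F_{00'1},
$$

and gives

$$
\Delta_F\tilde{\mathbf A}_1^\pm=\Big[(\tilde{\mathbf A}_1^\pm\otimes1)\,\Phi_{010'}^{-1}\,e^{\pm ht_{10'}}+E\otimes\tilde{\mathbf A}_1^\pm\Big]\Phi_{00'1}.\tag{18}
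$$

Finally, the unitarity of $F$ gives

$$
(\tilde{\mathbf A}_1^\pm)^\dagger=F_{01}\mathbf A_2^\mp g^\dagger=\tilde{\mathbf A}_2^\mp(\Phi^{-1}\mathbb F)_{021}\,g^\dagger=u\,\tilde{\mathbf A}_2^\mp\,\Phi_{021}^{-1}\,g_0^\dagger .\tag{19}
$$

**Step 3: descent from $\eta$ to $\Lambda$.** Let $\sigma$ send $\eta$ to $-\eta$ and fix $\nu,\gamma,z,J_{ab},P_0,\tilde{\mathbf P},\tilde{\mathbf K}$. It reverses $h$, exchanges $\tilde{\mathbf A}^+$ with $\tilde{\mathbf A}^-$, and fixes $\Phi$ and $u$. It therefore exchanges the upper and lower signs in (17)–(19).

Consequently $\sigma$ is an automorphism of $\mathcal U'$ that preserves $\mathcal U$ and commutes with $\Delta_F$, the counit and $*$. Define $\mathcal U^{\rm iso}$ to be its fixed subalgebra in $\mathcal U$.

The ordered monomials in $\tilde P_a,\tilde K_a,P_0,J_{ab}$ are fixed by $\sigma$, and by Theorem 1 they form a basis of $\mathcal U$. So they form a basis of $\mathcal U^{\rm iso}$ over $\mathbb C[\eta^2,\nu,\gamma][[z]]$. The same argument applies to tensor powers, so $\Delta_F$, $\Phi$ and $*$ all restrict to $\mathcal U^{\rm iso}$. An antipode exists because a quasi-bialgebra deformation of a Hopf algebra is quasi-Hopf [16, §1].

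The involution fixes $\Lambda=-\eta^2$, which can now be given any real value. This proves (b). Statement (c) holds by construction, since $F=1$ at $h=0$. ∎

Expanding (18) and dropping tildes gives the first-order structure

$$
\begin{gathered}
\delta(J_{ab})=\delta(P_0)=0,\\
\delta(P_a)=z\,(P_a\wedge P_0+\Lambda\,K_b\wedge J_{ab}),\qquad \delta(K_a)=z\,(K_a\wedge P_0+\nu^2P_b\wedge J_{ab}).
\end{gathered}
$$

It contains neither a preferred axis nor a square root of $\Lambda$. The two models are compared in Table 1.

*Table 1. The two quantum algebras for $\nu=1$. They coincide in the flat and Carrollian limits.*

| | $\mathcal U$ | $\mathcal U^{\rm iso}$ |
|---|---|---|
| Curvature enters through | $\sqrt{-\Lambda}$ | $\Lambda$ |
| Rotations | deformed at order $\sqrt{-\Lambda}/\kappa$ | undeformed |
| Coassociativity | exact | up to $\Phi=1+O(\Lambda/\kappa^2)$ |
| Involution defined for | $\Lambda\le0$ | all real $\Lambda$ |

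## 5 Concluding remarks

The quantum algebras surveyed in [1] are specializations of the single Hopf algebra (6)–(9), which fixes all operator orderings and extends them to every $d\geq3$.

The anisotropy emphasized in [1] cannot be avoided by a curved relativistic Hopf algebra close to κ-Poincaré. For $\Lambda<0$, however, a unitary twist of the rotation sector removes it. A prediction that depends only on the representations and their tensor product, up to unitary equivalence, therefore cannot single out the axis. For $\Lambda>0$ and finite $c$ there is no real Hopf model with the κ-Poincaré flat limit, while $\mathcal U^{\rm iso}$ is real and has that limit.

Our results are formal in $1/\kappa$, and Theorem 2 does not cover the Newton–Hooke case. We have not computed the operator Casimirs. It also remains to construct the spacetimes and spaces of worldlines covariant under $\mathcal U^{\rm iso}$, which (15) suggests will be nonassociative at order $\Lambda/\kappa^2$.
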